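\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Kum}{Kum}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Positivity of Mixed Chern Numbers of Hilbert Schemes\\ and Generalized Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open question whether all Chern numbers of Hilbert schemes of K3 surfaces and of generalized Kummer varieties are positive. We give a partial answer for both series, in every dimension. The product of an arbitrary even Chern class with any monomial in the signed Chern characters is positive, and so is every signed monomial Chern number with two parts. The same holds for the corresponding Fujiki constants. The proofs use a twisting of the Gromov--Witten theory of $\PP^1$, whose genus 0 and genus 1 potentials obey evolution equations with nonnegative coefficients.
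\end{abstract}

\section{Introduction}

On a holomorphic symplectic manifold $X$ of dimension $2n$, the Chern roots come in pairs $\pm x_1,\dots,\pm x_n$. In terms of $y_i=-x_i^2$ we have
\[
c_{2k}(X)=e_k(y),\qquad (-1)^k\frac{(2k)!}{2}\ch_{2k}(X)=p_k(y),
\]
where $e_k$ and $p_k$ are the elementary symmetric functions and the power sums. In the known examples, characteristic numbers behave as though the $y_i$ were positive.

Ellingsrud, G\"ottsche and Lehn \cite{EGL} computed the Chern numbers of the Hilbert schemes $S^{[n]}$ of a K3 surface for small $n$. Nieper-Wi{\ss}kirchen \cite{NW} did the same for the generalized Kummer varieties $\Kum_n$. All these numbers are positive, and it is asked in \cite{NW} whether this is so on every compact hyperk\"ahler manifold. Jiang \cite{J} raised the corresponding question for Fujiki constants, i.e.\ for integrals of a characteristic class against a power of a K\"ahler class.

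Positivity is unknown even for the two standard series. Oberdieck, Song and Voisin \cite[Section 3]{OSV} evaluated $\int p_n$ on both series, and proved that every monomial in the $p_k$ is positive on $\Kum_n$. This does not decide the sign of a number containing a Chern class, because the expansion of $e_a$ in power sums alternates in sign. The cancellation is severe: on $\Kum_n$, the number $\int p_n$ grows like $16^n$, while $\int e_n$ grows polynomially. Integrals containing the total Chern class have been studied for their quasimodularity, see \cite{C,Q}.

We prove two positivity results. Let $X$ be of Hilbert or Kummer type, and let $\alpha$ be a K\"ahler class. Whenever the degrees add up to the dimension,
\[
\int_X c_{2a}\,p_{k_1}\cdots p_{k_r}\,\alpha^{2j}>0
\qquad\text{and}\qquad
\int_X (p_kp_l-p_{k+l})\,\alpha^{2j}>0 .
\]
These are Theorems 4.1 and 4.2. The content of the first is that $a$ is arbitrary.\footnote{For $a=j=0$ the Kummer case is in \cite{OSV}. Chern character numbers of $S^{[n]}$ are the subject of a paper cited in \cite{Q} which we have not seen, so we claim no priority when $a=0$.} The second concerns the monomial symmetric functions with two parts. Positivity of all monomial symmetric functions would imply positivity of all Chern numbers.

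\begin{rem}
We do not settle the full question. In particular, our argument does not give the sign of $\int c_{2a}c_{2b}$ for arbitrary $a$ and $b$.
\end{rem}

Both series are governed by one sum over partitions, weighted by hook lengths. We identify this sum with a twisted Gromov--Witten potential of $\PP^1$ in the sense of Coates and Givental \cite{CG}, using the character formula of Okounkov and Pandharipande \cite{OP}. The relation between tautological classes on Hilbert schemes and the stationary theory of $\PP^1$ is due to Li, Qin and Wang \cite{LQW}. In our setting, genus 0 gives the Kummer varieties and genus 1 gives the Hilbert schemes.

The resulting equations are stated in Section 3 and proved in Section 6. They preserve positivity, and we start them from the total Chern class, where the Nekrasov--Okounkov formula accounts for all the cancellation.

\section{Hook sums and characteristic numbers}

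For a complex vector bundle $E$, put $p_k(E)=(-1)^k(2k)!\ch_{2k}(E)/2$. For formal parameters $s_1,s_2,\dots$, define
\[
\Phi(E)=\exp\sum_{k\ge1}s_kp_k(E),\qquad g(h)=\exp\sum_{k\ge1}s_kh^{2k}.
\]
Under an integral sign, $\Phi$ is applied to the tangent bundle. The associated hook sum is
\[
Z=\sum_\lambda q^{|\lambda|}\prod_{\square\in\lambda}\frac{g(\epsilon h(\square))}{(\epsilon h(\square))^2},
\]
where $\lambda$ runs over all partitions and $h(\square)$ is the hook length. We write $D=q\,\partial/\partial q$ and $\partial_k=\partial/\partial s_k$. The operator $D$ is invertible on series divisible by $q$.

For a line bundle $L$ on a surface $S$, let $L_n\in H^2(S^{[n]})$ be the class induced from the symmetric product. For an abelian surface $A$, the variety $\Kum_{N-1}$ is the fibre over $0$ of the sum map $A^{[N]}\to A$. The following is a form of the localization formulas of \cite{EGL,NW}.

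\begin{prop}
We have $\log Z=\epsilon^{-2}F+G/24+O(\epsilon^2)$ for series $F,G$ in $q$ and $s$. For a line bundle $L$ on a projective K3 surface $S$, respectively on an abelian surface,
\begin{align}
\sum_{n\ge0}q^n\int_{S^{[n]}}\Phi\,e^{L_n}&=\exp\Big(G+\frac{L^2}{2}D^2F\Big),\label{hilb}\\
1+\sum_{N\ge1}q^N\frac{L^2}{2N^2}\int_{\Kum_{N-1}}\Phi\,e^{L_N}&=\exp\Big(\frac{L^2}{2}D^2F\Big).\label{kum}
\end{align}
In particular $\int_{\Kum_{N-1}}\Phi=N^4[q^N]F$.
\end{prop}

\begin{proof}
Let $\sum_N A_N(t_1,t_2)q^N$ be the logarithm of the generating series of equivariant integrals of $\Phi$ over $(\mathbb C^2)^{[n]}$, where the torus has tangent weights $t_1,t_2$ on $\mathbb C^2$. The coefficient in $A_N$ of each monomial in $s$ is a homogeneous symmetric rational function.

Localization on the Hilbert schemes of $\PP^1\times\PP^1$, with $L=\mathcal O(2a,2b)$, shows that
\[
\sum_{\eta_1,\eta_2=\pm1}e^{N(\eta_1at_1+\eta_2bt_2)}A_N(\eta_1t_1,\eta_2t_2)
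\]
has no poles, for all integers $a,b$. In each degree this expression is polynomial in $a,b$. Its coefficients of $1,a,b,ab$ are nonzero multiples of the four parity components of $A_N$, multiplied by $1,t_1,t_2,t_1t_2$ respectively. Hence
\[
t_1t_2A_N=\widehat A_N(t_1+t_2,t_1t_2)
\]
for a power series $\widehat A_N$.

For a projective toric surface $S$, localization now gives
\[
\log\sum_nq^n\int_{S^{[n]}}\Phi\,e^{L_n}=\sum_Nq^N\int_Se^{NL}\widehat A_N(c_1,c_2).
\]
By \cite[Theorem 4.2]{EGL}, the left side is a universal linear combination of $L^2$, $Lc_1$, $c_1^2$ and $c_2$. Toric pairs $(S,L)$ span the values of these four numbers, so the identity holds on every projective surface.

Set $t_1=-t_2=\sqrt{-1}\,\epsilon$. The tangent weights at the fixed point $\lambda$ are then $\pm\sqrt{-1}\,\epsilon h(\square)$, so
\[
\log Z=\epsilon^{-2}\sum_N\widehat A_N(0,\epsilon^2)q^N.
\]
This proves the expansion of $\log Z$. It also shows that when $c_1(S)=0$, the generating series for $S$ is $\exp(c_2(S)G/24+L^2D^2F/2)$. This gives \eqref{hilb}.

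For \eqref{kum}, use the \'etale cover $A\times\Kum_{N-1}\to A^{[N]}$ of degree $N^4$, as in \cite{NW}. Since $H^1(\Kum_{N-1})=0$, the class $L_N$ pulls back to $NL+L_N|_{\Kum_{N-1}}$. Integration over $A$ contributes $N^2L^2/2$.
\end{proof}

\section{The twisting theorem}

Put $w=D^3F=q+O(q^2)$. Define series $\varphi_j$ and $R_k$ by
\[
\varphi_0=1,\qquad \varphi_{j+1}=D^{-2}(w\varphi_j),\qquad R_k=\sum_{i+j=k}\varphi_i\varphi_j .
\]
The dependence of $F$ and $G$ on the characteristic class is described by these series alone.

\begin{thm}
For every $k\ge1$,
\begin{align}
\partial_kF&=\frac{(2k)!}{2}R_{k+1},\label{flowF}\\
\partial_kG&=(2k)!\Big(R_k\,DG+(D-1)R_k+12\,D^{-2}\big(R_{k-1}\,Dw\big)\Big).\label{flowG}
\end{align}
\end{thm}

The operators $D$ and $D^{-1}$ preserve nonnegativity of coefficients. So does $D-1$ on series divisible by $q$, such as $R_k$ for $k\ge1$. Thus neither right side involves any cancellation.

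We record a consequence of the definitions. Put $S_k=\sum_{i+j=k}D\varphi_i\,D\varphi_j$. Differentiating, for $k\ge1$ we get
\begin{equation}\label{S}
D^2R_k=2wR_{k-1}+2S_k,\qquad DS_k=w\,DR_{k-1}.
\end{equation}
Therefore $D^3R_{k+1}=4w\,DR_k+2R_k\,Dw$. This is the classical Lenard recursion for the square of a solution of $D^2\varphi=z^2w\varphi$. It turns \eqref{flowF} into
\begin{equation}\label{floww}
\partial_kw=(2k)!\,\big(2w\,DR_k+R_k\,Dw\big).
\end{equation}
If we set $\partial_0=D$, then \eqref{flowF} and \eqref{floww} also hold for $k=0$.

\section{Positivity}

In this section $X$ is a hyperk\"ahler manifold deformation equivalent to $S^{[n]}$ or $\Kum_n$. We let $\alpha\in H^2(X,\mathbb R)$ be any class with positive Beauville--Bogomolov square $q_X(\alpha)$.

For a characteristic class $\gamma$, the Fujiki relation says that $\int_X\gamma\,\alpha^{2j}=C(\gamma)\,q_X(\alpha)^j$, where $C(\gamma)$ is deformation invariant \cite[1.11]{H}. If $L$ is ample, the classes $L_n$ and $L_N$ in Proposition 2.1 are nef and big, so they have positive square. It therefore suffices to treat these classes.

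\subsection{One arbitrary Chern class}

\begin{thm}
Let $a,j,r\ge0$ and $k_1,\dots,k_r\ge1$, with $a+j+\sum k_i=n$. Then
\[
(-1)^{k_1+\dots+k_r}\int_Xc_{2a}\,\ch_{2k_1}\cdots\ch_{2k_r}\,\alpha^{2j}>0 .
\]
\end{thm}

\begin{proof}
Substitute $s_k=(-1)^{k-1}t^k/k+u_k$. Then
\[
\Phi=\Big(\sum_at^ac_{2a}\Big)\exp\sum_ku_kp_k .
\]
At $u=0$ we have $g(h)=1+th^2$. The Nekrasov--Okounkov formula \cite{NO} states that
\[
\sum_\lambda q^{|\lambda|}\prod_{\square\in\lambda}\Big(1+\frac{z}{h(\square)^2}\Big)=\prod_{m\ge1}(1-q^m)^{-1-z}.
\]
Writing $\sigma(N)$ for the sum of the divisors of $N$, we obtain
\begin{equation}\label{init}
F|_{u=0}=\sum_{N\ge1}\frac{\sigma(N)}{N}t^{N-1}q^N,\qquad G|_{u=0}=24t\,F|_{u=0}.
\end{equation}

By Theorem 3.1 and induction on the total degree in $u$, all coefficients of $F$ and $G$ in $t,u,q$ are nonnegative. In particular $w\ge q$, where inequalities between series are coefficientwise. Since $\varphi_1=DF$, keeping only some of the terms in \eqref{flowF} and \eqref{flowG} gives
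\[
\partial_kF\ge(2k)!\,(D^{-2}q)^kDF,\qquad
\partial_kG\ge\frac{12\,(2k)!}{(k-1)!^2}\,D^{-2}\big(q^{k-1}D^4F\big).
\]

Give $t$ weight 1 and $u_k$ weight $k$, and let $M$ be a monomial of weight $m$. By \eqref{init}, the first inequality and induction, the coefficient of $Mq^{m+1}$ in $F$ is strictly positive. By \eqref{init} and the second inequality, so is the coefficient of $Mq^m$ in $G$ when $m\ge1$.

Take $M=t^au_{k_1}\cdots u_{k_r}$. By Proposition 2.1, the required integral is a positive multiple of
\[
[Mq^n]\;e^G(D^2F)^j\qquad\text{or}\qquad[Mq^{n+1}]\;(D^2F)^{j+1}.
\]
Both are positive, because $D^2F\ge q$.
\end{proof}

\subsection{Monomial numbers with two parts}

The monomial symmetric function $m_{k,l}$ equals $p_kp_l-p_{k+l}$, divided by 2 if $k=l$.

\begin{thm}
If $k,l\ge1$, $j\ge0$ and $k+l+j=n$, then $\int_Xm_{k,l}(y)\,\alpha^{2j}>0$.
\end{thm}

\begin{proof}
All derivatives below are evaluated at $s=0$. There $Z=e^{q/\epsilon^2}$, so
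\[
w=q,\qquad G=0,\qquad R_k=\frac{b_k}{(2k)!}q^k,\qquad\text{where } b_k=\binom{2k}{k}^2 .
\]
Equations \eqref{floww} and \eqref{flowG} give $\partial_kw=W_kq^{k+1}$ and $\partial_kG=\gamma_kq^k$, with
\[
W_k=(2k+1)b_k,\qquad \gamma_k=\frac{k+1}{2k-1}W_k .
\]
We have $W_k/W_{k-1}=4(4k^2-1)/k^2$. So $W_k/16^k$ decreases, and by Wallis's formula its limit is $2/\pi$. Hence
\begin{equation}\label{wallis}
\frac{b_k\gamma_l}{\gamma_{k+l}}>\frac{b_kW_l}{W_{k+l}}>\frac{b_k}{16^k}>\frac{2}{\pi(2k+1)} .
\end{equation}
We first take $j=0$, so that $n=k+l$, and assume $k\le l$.

\medskip\noindent\emph{Kummer varieties.} Write $\partial_k\partial_lw=\rho_{k,l}W_nq^{n+1}$. We must show that $\rho_{k,l}>1$. Differentiate \eqref{floww} in $s_l$, and use $R_k=2D^{-3}\partial_{k-1}w/(2k-2)!$. The result is
\[
\rho_{k,l}=\frac{k(2k-1)}{n(2n-1)}\,\rho_{k-1,l}+(n+k+1)\frac{b_kW_l}{W_n},\qquad \rho_{0,l}=l+1 .
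\]
We induct on $k$, with $l$ fixed. Since $\rho_{k-1,l}>1$ and $2/\pi>7/11$,
\[
\rho_{k,l}>\frac{k(2k-1)}{n(2n-1)}+\frac{7}{11}\cdot\frac{n+k+1}{2k+1}.
\]
If $7n\ge15k+4$, the second term is at least 1. Suppose instead that $7n<15k+4$.
\begin{itemize}
\item If $k=1$, then $n=2$ and the sum is $67/66$.
\item If $k\ge2$, then $2k\le n<17k/7$. The first term is at least $3k^2/(4n^2)>1/8$, and the second is at least $49/55$.
\end{itemize}
In both cases the sum exceeds 1.

\medskip\noindent\emph{Hilbert schemes.} By \eqref{hilb},
\[
\int p_n=\gamma_n,\qquad \int p_kp_l=\gamma_k\gamma_l+[q^n]\,\partial_l\partial_kG .
\]
Differentiate \eqref{flowG} in $s_l$, and discard the nonnegative terms containing $\partial_lR_k$ and $\partial_lR_{k-1}$. This leaves
\[
\int p_kp_l\ge b_k\gamma_l\left(\frac{(2k+1)(k+1)}{2k-1}+l+\frac{6k^3(2l-1)}{(2k-1)n^2}\right).
\]
The first term in the bracket exceeds $k+2$. Put $x=l/k\ge1$. Since $(2l-1)/(2k-1)\ge x$, the other two terms sum to at least
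\[
k\Big(x+\frac{6x}{(1+x)^2}\Big)=k\Big(\frac52+\frac{(x-1)(2x^2+x+5)}{2(1+x)^2}\Big)\ge\frac{5k}{2}.
\]
By \eqref{wallis},
\[
\frac{\int p_kp_l}{\int p_n}>\frac{7k+4}{\pi(2k+1)}>\frac{7}{2\pi}>1 .
\]

\medskip\noindent\emph{General $j$.} The operator $\Delta=\partial_k\partial_l-\partial_{k+l}$ satisfies
\[
\Delta(AB)=(\Delta A)B+A(\Delta B)+\partial_kA\,\partial_lB+\partial_lA\,\partial_kB .
\]
We have shown that $\Delta e^G$ and $\Delta D^2F$ are positive multiples of powers of $q$. The values and first derivatives of $e^G$ and $D^2F$ at $s=0$ are positive as well. Applying $\Delta$ to $e^G(D^2F)^j$ and to $(D^2F)^{j+1}$ completes the proof.
\end{proof}

\section{Specialization and examples}

\subsection{Other characteristic classes}

In Theorem 4.1 the signed Chern characters can be replaced by any nonzero homogeneous polynomials in the $p_k$ with nonnegative coefficients. Two examples are the signed Segre classes $h_k(y)$ and the Todd classes, since
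\[
\sum_kh_k(y)=\exp\sum_k\frac{p_k}{k},\qquad
\operatorname{td}(X)=\exp\sum_k\frac{|B_{2k}|}{k\,(2k)!}\,p_k .
\]
Here $B_{2k}$ are the Bernoulli numbers. So on both series, $c_{2a}$ has positive intersection with every product of complementary degree of even Todd classes, signed even Segre classes and powers of $\alpha^2$.

\subsection{Example: dimensions four and six}

From \eqref{init}, at $u=0$ we have
\[
w=q+12tq^2+36t^2q^3+\cdots,\qquad R_1=2q+6tq^2+8t^2q^3+\cdots,\qquad e^G=1+24tq+324t^2q^2+\cdots.
\]
Theorem 3.1 with $k=1$ gives
\begin{align*}
D^4\partial_1F&=24q^2+756\,tq^3+6784\,t^2q^4+\cdots,\\
\partial_1e^G&=24q+828\,tq^2+14720\,t^2q^3+\cdots.
\end{align*}
These coefficients are the numbers $c_2$, $c_2^2$ and $c_2c_4$ of the two series, as computed in \cite{NW} and \cite{EGL}. Likewise, the values of $W_k$ and $\gamma_k$ above recover the formulas for $\int\ch_{2k}$ in \cite{OSV}.

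\section{Proof of Theorem 3.1}

\subsection{Twisted invariants of $\PP^1$}

Let $\omega\in H^2(\PP^1)$ be the point class, and let $E=\mathcal O-\mathcal O(-1)$, so that $\ch E=\omega$. Let $\pi$ and $f$ be the universal curve and the universal map over $\overline M_{\gamma,m}(\PP^1,d)$. Define
\[
\theta_k=\frac{(2k)!^2}{B_{2k}}\ch_{2k}(R\pi_*f^*E).
\]
We write $\la\cdots\ra_\gamma$ for the connected descendant invariants of genus $\gamma$ with the class $\exp\sum s_k\theta_k$ inserted, summed over $d$ with weight $q^d$. Unstable terms are zero. We abbreviate $\tau_a(\omega)$ to $\tau_a$.

The classes $\theta_k$ pull back under the maps forgetting a marked point. They are also additive on boundary strata, because the correction at a node is $-\ch_{2k}E=0$. So the string equation, the divisor equation and the topological recursion relations (see \cite{W}) hold for the twisted invariants, with the usual Poincar\'e pairing.

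Each $\theta_k$ has even complex degree, and the virtual dimension is $2\gamma-2+2d+m$. Hence an invariant with insertions $\tau_{a_i}$ and with $e$ insertions of the unit vanishes unless
\begin{equation}\label{parity}
\sum a_i\equiv e\pmod 2 .
\end{equation}

Let $\mathbf t=\sum_at_a\tau_a$, and form the total potential
\[
\mathcal D=\exp\sum_{\gamma,m}\frac{\epsilon^{2\gamma-2}}{m!}\la\mathbf t,\dots,\mathbf t\ra_\gamma .
\]
For our $E$, the Grothendieck--Riemann--Roch formula of \cite[Appendix 1]{CG} states that, against the virtual class,
\[
\frac{\theta_k}{(2k)!}=\pi_*\Big[f^*\omega\cdot\Big(\psi_{m+1}^{2k}-\sum_i\sigma_{i*}\psi_i^{2k-1}+\frac12\,\iota_*\sum_{a+b=2k-2}(-1)^a\psi_+^a\psi_-^b\Big)\Big].
\]
Here $\sigma_i$ are the marked sections, and $\iota$ is the map from the locus of nodes with ordered branches.

The terms at the marked points vanish against $\mathbf t$, because $\omega^2=0$. At a node, $\omega$ times the diagonal class is $\omega\otimes\omega$. The two possible unstable corrections are the degree zero parts of $\la\tau_{2k},\mathbf t,\mathbf t\ra_0$ and $\la\tau_{2k}\ra_1$, and both vanish for dimension reasons. Thus
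\begin{equation}\label{heat}
\partial_k\mathcal D=(2k)!\Big(\frac{\partial}{\partial t_{2k}}+\frac{\epsilon^2}{2}\sum_{a+b=2k-2}(-1)^a\frac{\partial^2}{\partial t_a\partial t_b}\Big)\mathcal D .
\end{equation}

\subsection{Comparison with the hook sum}

Define $P_a(\lambda)$ by the Laurent expansion
\[
\mathcal E_\lambda(z)=\sum_{i\ge1}e^{z(\lambda_i-i+1/2)}=\frac1z+\sum_{a\ge0}P_a(\lambda)z^{a+1}.
\]
For the target $\PP^1$, the Gromov--Witten/Hurwitz correspondence \cite{OP} states that
\begin{equation}\label{OPf}
\mathcal D|_{s=0}=\sum_\lambda\frac{q^{|\lambda|}}{\prod_\square(\epsilon h(\square))^2}\exp\sum_at_a\epsilon^aP_a(\lambda).
\end{equation}

Put $\varsigma=e^{z/2}-e^{-z/2}$ and $V(z)=\sum_\square e^{zc(\square)}$, where $c(\square)$ is the content. Then $\mathcal E_\lambda=\varsigma^{-1}+\varsigma V$. The two standard expressions for the tangent character of the Hilbert scheme at $\lambda$ give
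\begin{align*}
\sum_\square\big(e^{zh(\square)}+e^{-zh(\square)}\big)
&=V(z)+V(-z)+\varsigma^2V(z)V(-z)\\
&=-\mathcal E_\lambda(z)\mathcal E_\lambda(-z)-\varsigma^{-2}.
\end{align*}
Taking the coefficient of $z^{2k}$, we find
\[
(2k)!\Big(P_{2k}+\frac12\sum_{a+b=2k-2}(-1)^aP_aP_b\Big)=\sum_\square h(\square)^{2k}+C_k,
\]
with $C_k$ independent of $\lambda$.

So each summand of \eqref{OPf} is an eigenvector of the operator in \eqref{heat}, with eigenvalue $\epsilon^{2k}(\sum h^{2k}+C_k)$. It follows that $\mathcal D|_{\mathbf t=0}$ equals $Z$ times a factor independent of $q$. Taking logarithms,
\[
F=\la\ \ra_0,\qquad G=24\la\ \ra_1 .
\]

\subsection{Genus zero}

The genus 0 recursion relation says that $\la\tau_a,x,y\ra_0=\la v_a,x,y\ra_0$ for all descendants $x,y$. Here $v_0=\omega$ and
\[
v_a=\la\tau_{a-1},1\ra_0\,\omega+\la\tau_{a-1},\omega\ra_0\cdot1\qquad(a\ge1).
\]
Put $\phi_0=1$, and $\phi_j=\la\tau_{2j-2}\ra_0$ for $j\ge1$. By \eqref{parity} and the string and divisor equations,
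\begin{equation}\label{v}
v_{2i}=\phi_i\,\omega,\qquad v_{2i+1}=(D\phi_{i+1})\cdot1 .
\end{equation}
Since $\la\omega,\omega,\omega\ra_0=w$, we get $D^2\phi_{j+1}=\la\tau_{2j},\omega,\omega\ra_0=w\phi_j$. Hence $\phi_j=\varphi_j$.

The genus 0 part of \eqref{heat} at $\mathbf t=0$ now reads
\[
\frac{\partial_kF}{(2k)!}=\varphi_{k+1}+\frac12\sum_{\substack{i+j=k+1\\ i,j\ge1}}\varphi_i\varphi_j=\frac12R_{k+1}.
\]
This is \eqref{flowF}.

\subsection{Genus one}

By \eqref{parity}, the genus 1 part of \eqref{heat} at $\mathbf t=0$ is
\begin{equation}\label{g1}
\frac{\partial_kG}{24\,(2k)!}=\sum_{i+j=k}\varphi_i\la\tau_{2j}\ra_1+\frac12\Lambda_k,
\qquad
\Lambda_k=\sum_{a+b=2k-2}(-1)^a\la\tau_a,\tau_b\ra_0 .
\end{equation}

\subsubsection{Smooth points and separating nodes}

The degree zero part of $\la\omega\ra_1$ is $-1/24$. It is unaffected by the twisting, since the virtual dimension is 1. So $\la\omega\ra_1=(DG-1)/24$.

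For $j\ge1$, the genus 1 recursion relation and \eqref{parity} give
\[
\la\tau_{2j}\ra_1=\la\tau_{2j-1},1\ra_0\la\omega\ra_1+\frac1{12}\la\tau_{2j-1},1,\omega\ra_0
=\varphi_j\frac{DG-1}{24}+\frac{D\varphi_j}{12}.
\]
The last expression is also correct for $j=0$. Therefore
\[
24\sum_{i+j=k}\varphi_i\la\tau_{2j}\ra_1=R_k\,DG+(D-1)R_k .
\]

\subsubsection{Nonseparating nodes}

The sum $\Lambda_k$ alternates, but its second derivative has no negative terms. The divisor equation gives $D\la\tau_a,\tau_b\ra_0=\la v_a,v_b,\omega\ra_0$. Using \eqref{v} and $\la1,1,\omega\ra_0=1$, we obtain
\[
D\Lambda_k=wR_{k-1}-S_k .
\]
By \eqref{S}, it follows that $D^2\Lambda_k=R_{k-1}\,Dw$. Since $\Lambda_k$ is divisible by $q$,
\[
\Lambda_k=D^{-2}(R_{k-1}\,Dw).
\]
Substituting both contributions into \eqref{g1} gives \eqref{flowG}. \qed

\end{document}
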